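\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\ub{\bar u}
\newcommand\pa{\partial}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cI{\mathcal I}
\newcommand\cE{\mathcal E}
\newcommand\bO{\mathbf O}
\newcommand\ul{H^3_{\rm ul}}
\newcommand\vin{v_{\rm in}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Stability of undercompressive viscous shock profiles under nondecaying perturbations of unbounded mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Removing the spatial localization required by Raoofi--Zumbrun and Yang--Zumbrun, we show that the Evans function condition implies asymptotic orbital stability of undercompressive and Lax profiles of hyperbolic--parabolic systems under all perturbations that are small in uniformly local $H^3$ and have primitive small in BMO on each half-line. The perturbation decays like $t^{-1/2}\log t$ and the shock drifts at most like $\log t$. Both rates are optimal, and the condition on the primitive cannot be relaxed by any unbounded factor. For periodic plus integrable perturbations, the phase converges.
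\end{abstract}

\section{Introduction}\label{intro}

Let $\ub(x)$, $\ub(\pm\infty)=u_\pm$, be a viscous shock profile of any amplitude, viewed in its rest frame, for a system
\begin{equation}\label{main}
u_t+F(u)_x=(B(u)u_x)_x,\qquad u=\begin{pmatrix}u^I\\u^{II}\end{pmatrix}\in\R^{n-r}\times\R^r,\qquad
B=\begin{pmatrix}0&0\\b_1&b_2\end{pmatrix},
\end{equation}
with $\Re\sigma(b_2)\ge\theta>0$. Put $A_\pm=dF(u_\pm)$ and $B_\pm=B(u_\pm)$. We use the structural hypotheses of \cite{RZ}. After a change of variables $w=w(u)$ and multiplication by an invertible matrix $S(w)$, the system reads
\begin{equation}\label{symm}
\tilde A^0w_t+\tilde Aw_x=(\tilde Bw_x)_x+(0,\tilde g)^t,
\end{equation}
where:
\begin{itemize}
\item[(A1)] $\tilde A(w_\pm)$, $\tilde A_{11}$ and $\tilde A^0$ are symmetric, and $\tilde A^0>0$.
\item[(A2)] $\ker B_\pm$ contains no eigenvector of $A_\pm$.
\item[(A3)] $\tilde B={\rm diag}(0,\tilde b)$ with $\Re\tilde b\ge\theta$, and $\tilde g$ is quadratic in $w_x$.
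\end{itemize}
These may be replaced by strict parabolicity together with stability of the endstates, as in \cite{HZ,YZ}:
\begin{itemize}
\item[(B1)] $r=n$, and $\Re\sigma(-i\xi A_\pm-\xi^2B_\pm)\le-\theta\xi^2$ for real $\xi$.
\end{itemize}
In either case we also require:
\begin{itemize}
\item[(H0)] $F,B,w,S\in C^5$.
\item[(H1)] $\tilde A_{11}(\tilde A^0_{11})^{-1}$ has nonzero eigenvalues of one sign and of constant multiplicity.
\item[(H2)] $A_\pm$ have real, simple, nonzero eigenvalues.
\end{itemize}

The shock is of \emph{Lax type} if $n+1$ characteristics enter it, \emph{undercompressive} if fewer do, and \emph{overcompressive} if more do. Let $D(\lambda)$ be the Evans function of the linearized operator $L$ about $\ub$ \cite{GZ,ZH,MZ3}. For pure Lax and undercompressive profiles, the nearby profiles joining $u_\pm$ are the translates of $\ub$, and the stability criterion of \cite{RZ} becomes:
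\begin{itemize}
\item[($\mathcal D$)] The only zero of $D$ in $\Re\lambda\ge0$ is a simple zero at $\lambda=0$.
\end{itemize}

Mascia and Zumbrun \cite{MZ3,MZ4} deduced from ($\mathcal D$) the nonlinear stability of Lax profiles in $L^1\cap H^3$. Howard and Zumbrun \cite{HZ}, for strictly parabolic systems, and Raoofi and Zumbrun \cite{RZ}, in general, proved stability with convergence of the phase for profiles of all types, for data decaying like $|x|^{-3/2}$. Yang and Zumbrun \cite{YZ} weakened the localization for undercompressive profiles to $L^1\cap H^4$, leaving convergence of the phase open. Relative entropy methods treat perturbations of finite energy; see \cite{KMV} for weak shocks of general systems.

Data that are not localized have been studied for scalar equations \cite{ES,GS}. For particular $2\times2$ systems there are results for periodic \cite{HY,MY} and special quasiperiodic \cite{CZ} perturbations, obtained by subtracting a solution with the same oscillating tails. None of these works covers undercompressive profiles of general systems. Here we do so, assuming neither decay nor periodicity.

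\begin{defi}
Let $\|f\|_{\ul}=\sup_x\|f\|_{H^3(x,x+1)}$, and let $f_I$ be the mean of $f$ over $I$. With $U_0(x)=\int_0^xu_0$, set
\[
|u_0|_*=\sup_I\frac1{|I|}\int_I|U_0-(U_0)_I|\,dx,\qquad E_0=\|u_0\|_{\ul}+|u_0|_*,
\]
where $I$ ranges over the bounded intervals contained in $\R_+$ or in $\R_-$.
\end{defi}

This is a half-line version of the $BMO^{-1}$ norm of Koch and Tataru \cite{KT}. Writing $\omega(t)=(1+t)^{-1/2}\log(2+t)$, our main result is as follows.

\begin{theo}\label{nonlin}
Assume (A1)--(A3) [alt. (B1)], (H0)--(H2) and $(\mathcal D)$. If $E_0$ is sufficiently small, then the solution $\tilde u$ of \eqref{main} with data $\ub+u_0$ is global. Moreover, for some $\delta\in C^1$, the perturbation $u(x,t)=\tilde u(x+\delta(t),t)-\ub(x)$ satisfies
\begin{equation}\label{bounds}
\begin{gathered}
\|u(t)\|_{\ul}+|\dot\delta(t)|\le CE_0\,\omega(t),\qquad |\delta(t)|\le CE_0\log(2+t),\\
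\sup_{|I|=1+t}\|u(t)\|_{L^2(I)}\le CE_0 .
\end{gathered}
\end{equation}
\end{theo}

\begin{rem}
We have $|u_0|_*\le\sup_I|\int_Iu_0|\le\|u_0\|_{L^1}$, so the data of \cite{MZ4,RZ,YZ} are admissible. So is the derivative of any small function in $W^{4,\infty}$. So are tails $|u_0|\le\epsilon(1+|x|)^{-1}$, which may have infinite mass, and so are sums of all these.
\end{rem}

In this class the phase need not converge. It does converge for asymptotically periodic data, with no further smallness and for arbitrary periods.

\begin{theo}\label{phase}
In Theorem \ref{nonlin}, suppose also that $u_0-p_\pm\in L^1\cap H^3(\R_\pm)$ for some periodic functions $p_\pm$. Then $\delta(t)$ has a limit $\delta_*$, and $\tilde u(\cdot,t)\to\ub(\cdot-\delta_*)$ in $\ul$.
\end{theo}

For Lax and undercompressive profiles, the case $p_\pm=0$ already extends the phase-asymptotic stability of \cite{RZ} to $L^1\cap H^3$.

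One would like to omit $|u_0|_*$ from $E_0$ altogether. This is impossible, even for bounded primitives.

\begin{theo}\label{unstable}
To any system and profile as in Theorem \ref{nonlin} one can append three equations, preserving the hypotheses and the type of the profile, so that the following holds. There are $c_0,M_0>0$ and perturbations $u_0^\lambda\in C_c^\infty$ with
\[
\Big|\int_Iu_0^\lambda\Big|\le M_0\min(1,|I|/\lambda)\ \text{ for all intervals }I,\qquad
\lim_{\lambda\to\infty}\|u_0^\lambda\|_{W^{k,p}}=0\quad(k\ge0,\ 2<p\le\infty),
\]
whose solutions, for all large $\lambda$, reach $L^\infty$ distance $c_0$ from the set of translates of the profile.
\end{theo}

In particular, Theorem \ref{nonlin} becomes false if the mean oscillation over $I$ in $|u_0|_*$ is divided by any nondecreasing unbounded function of $|I|$ with values in $[1,\infty)$.

\begin{rem}
Section \ref{sharp} shows also that the bounds on $u$ and $\delta$ in \eqref{bounds} are attained, and that Theorem \ref{nonlin} fails in general for overcompressive profiles and for multiple eigenvalues in (H2). For their localized data, \cite{RZ,YZ} obtain finer decay estimates, which we do not reprove. Our class does not contain all of $H^3$.
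\end{rem}

There are two main difficulties. First, the quadratic terms have size $1/t$ everywhere in space, so their effect on the primitive diverges logarithmically. Second, an undercompressive shock converts incoming energy into outgoing mass. It can therefore emit unbounded mass even when $U_0$ is small in $L^\infty$ (Remark \ref{emit}). We must thus control waves whose primitive is large, and for this we use the structure of the nonlinearity.

We reduce the problem to $2n$ viscous Hamilton--Jacobi equations on a half-line. For these we prove a Carleson estimate on \emph{hyperbolic} boxes $I\times[0,|I|]$, on whose scale waves of different speeds cross. The emitted mass is absorbed by a corrector depending on the similarity variable of the outgoing wave. A maximum principle then converts the averaged bounds into uniform decay.

Several ingredients come from elsewhere. The use of primitives goes back to \cite{Go,MN}, and Carleson norms are the basis of \cite{KT}. Our interaction potential is a localized $L^2$ version of those in \cite{Gl,BB}; compare the bilinear estimates of \cite{IT}. We also use the extension theorem of Varopoulos \cite{V}, the doubling of variables of \cite{Kr,AC}, and a localized phase condition as in \cite{Z}. The time-integrated bound at the shock in Section \ref{conv} is analogous to the vertical estimate of \cite{YZ}. The mechanism behind Theorem \ref{unstable} is the explosive three-wave resonance used for inviscid systems in \cite{JMR}.

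\medskip
\noindent{\bf Plan of the paper.}
Sections \ref{prof}--\ref{energy} contain the stationary, linearized and high-derivative estimates. In Section \ref{reduced} we derive the half-line system, which we estimate in Sections \ref{carleson} and \ref{osc}. The three theorems are proved in Sections \ref{proof}, \ref{conv} and \ref{sharp}.

Throughout, $\langle x\rangle=(1+x^2)^{1/2}$, and $\phi\ge0$ is a smooth function of unit mass supported in $[1,2]$. The letters $c,\theta,\eta$ denote small positive constants.

\section{Profile facts}\label{prof}

The states $u_\pm$ are hyperbolic rest points of the profile equation, and $\ub-u_\pm$ and five of its derivatives decay exponentially at $\pm\infty$; see \cite{MZ3} and \cite[Lemma 2.1]{RZ}. We have $L=-\pa_x\cM$ and $\cM\ub'=0$, where
\[
\cM z=Az-B(\ub)z',\qquad Az=dF(\ub)z-(dB(\ub)z)\ub'.
\]
Fix $\chi\in C_c^\infty$ with $\int\chi\cdot\ub'=1$.

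We label the eigenvalues of $A_+$ and $A_-$ by two disjoint \emph{families} of indices, and write $k\sim j$ if $k\ne j$ are in the same family. For $j$ in the family $\pm$, the eigenvalue is denoted by $\pm a_j$, and $l_j,r_j$ are dual left and right eigenvectors. Thus $j$ is \emph{incoming} if $a_j<0$ and \emph{outgoing} if $a_j>0$. By (A1)--(A3) or (B1), $\beta_j:=l_jB_\pm r_j>0$.

The next lemma is a form of the known relation between ($\mathcal D$), transversality and inviscid stability \cite{GZ,ZS}.

\begin{lem}\label{zero}
Suppose that $Lz=\sigma\ub'$, and that $z$ has limits at $\pm\infty$ in the span of the outgoing $r_j$ of the respective family. Then $\sigma=0$ and $z\in\R\ub'$.
\end{lem}

\begin{proof}
Near $\lambda=0$, $D$ is the Wronskian of analytic solutions $\varphi_i^\pm(x,\lambda)$ of $L\varphi=\lambda\varphi$ \cite{GZ,MZ3}. These consist of fast modes, which decay exponentially at $\pm\infty$ uniformly in $\lambda$, and slow modes, which at $\lambda=0$ tend to the outgoing $r_j$. At $\lambda=0$ they span the spaces $\Sigma^\pm$ of solutions with an outgoing limit at $\pm\infty$.

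Since the zero is simple, $\Sigma^+\cap\Sigma^-=\R\ub'$. This settles the case $\sigma=0$. If $\sigma=1$, choose fast modes with $\varphi_1^\pm(\cdot,0)=\ub'$. Then $z-\pa_\lambda\varphi_1^\pm\in\Sigma^\pm$, so $\pa_\lambda(\varphi_1^+-\varphi_1^-)\in\Sigma^++\Sigma^-$. This forces $D'(0)=0$, contrary to ($\mathcal D$).
\end{proof}

\begin{lem}\label{fredholm}
There are $\eta_0>0$ and a matrix function $\psi=O(e^{-3\eta_0|x|})$, possibly with no rows, with the following properties.

(i) For bounded continuous $f$, the equation $\cM z=f$ has a bounded solution if and only if $\int\psi f=0$. A bounded solution with $\int\chi\cdot z=0$ satisfies
\begin{equation}\label{ode}
\sup e^{-\eta_0|x|}(|z|+|z'|)\le C\sup e^{-\eta_0|x|}(|f|+|f'|).
\end{equation}

(ii) With $c^+:=c^-+\sigma(u_+-u_-)$, the following linear map on $\R^n\times\R$ is injective:
\[
\mathcal T(c^-,\sigma)=\Big((l_jc^\pm)_{j\ \rm incoming},\ \int\psi\,\big(c^-+\sigma(\ub-u_-)\big)\Big).
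\]
\end{lem}

\begin{proof}
The matrix $A_{11}-A_{12}b_2^{-1}b_1$ is similar to the one in (H1), hence invertible. So $z$ is determined by $f^I=(Az)^I$ and $p=b_1z^I+b_2z^{II}$, and $\cM z=f$ becomes $p'=\mathbb A(x)p+\mathbb C(x)f$. The limits $\mathbb A(\pm\infty)$ are the linearizations of the profile equation at $u_\pm$, so they are hyperbolic.

By \cite{Pa}, $\pa_x-\mathbb A$ is Fredholm on bounded functions, and its range is the annihilator of the exponentially decaying adjoint solutions. The same holds, with the same kernel, in the presence of a small exponential weight. By Lemma \ref{zero} the kernel corresponds to $\R\ub'$. This gives (i).

If $\mathcal T(c^-,\sigma)=0$, then $\cM z=c^-+\sigma(\ub-u_-)$ has a bounded solution. Its limits $A_\pm^{-1}c^\pm$ are outgoing, and $Lz=-\sigma\ub'$. By Lemma \ref{zero}, $\sigma=0$ and $c^-=\cM z=0$.
\end{proof}

\section{Linearized estimates}\label{lin}

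We need the following part of the Green function bounds of \cite{MZ3}, stated for undercompressive profiles in \cite[Proposition 3.1]{RZ} and \cite[Proposition 2.1]{YZ}.

\begin{prop}[\cite{MZ3,RZ}]
The kernel of $e^{tL}$ is $H(x,t;y)+\ub'(x)e(y,t)+\tilde G(x,t;y)$. Here $e(\cdot,t)\in L^1$, and $H(x,t;\cdot)$ is a finite sum of Dirac masses with weights $O(e^{-\eta t})$. For $|\alpha|\le1$ and $y\gtrless0$,
\[
|\pa^\alpha_{x,y}\tilde G|\le Ce^{-\eta(|x-y|+t)}+C\big(t^{-|\alpha|/2}+|\alpha_y|e^{-\eta|y|}+|\alpha_x|e^{-\eta|x|}\big)\mathcal G,
\]
where $\mathcal G$ is a finite sum of Gaussians $t^{-1/2}e^{-(x-by-at)^2/Mt}$ with $b\neq0$.
\end{prop}

\begin{cor}\label{semigroup}
Let $\mathcal S(t)f=e^{tL}f-\ub'\int\chi\cdot e^{tL}f$. Then
\begin{equation}\label{S1}
\|\mathcal S(t)f\|_\infty\le C\|f\|_\infty,\qquad
\|\mathcal S(t)f_x\|_\infty\le C(1+t)^{-1/2}\|f\|_\infty+Ce^{-\eta t}\|f_x\|_\infty .
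\end{equation}
If $t\ge1$ and $x,y$ have the same sign, with $|x|\ge|y|$, then
\begin{equation}\label{S2}
|\mathcal S(t)f(x)-\mathcal S(t)f(y)|\le C\big((1+|x-y|)t^{-1/2}+e^{-\eta|y|}\big)\|f\|_\infty .
\end{equation}
\end{cor}

\begin{proof}
The projection removes the term $\ub'e$. For the rest, use $\int\mathcal G\,dy\le C$ and $\mathcal G\le Ct^{-1/2}$. For the second bound in \eqref{S1} with $t\ge1$, integrate by parts on $y\gtrless0$; the boundary terms at $y=0$ are $O(t^{-1/2})\|f\|_\infty$.
\end{proof}

\section{Auxiliary energy estimate and local existence}\label{energy}

For $\tilde u$ near a translate of $\ub$, the implicit function theorem determines $\delta(t)$ so that $u=\tilde u(\cdot+\delta,t)-\ub$ satisfies $\int\chi\cdot u=0$. Put $N(t)=\|u(t)\|_{\ul}$. Then
\begin{equation}\label{pert}
u_t-Lu=\dot\delta\ub'-Q_x,
\end{equation}
where
\[
Q=F(\ub+u)-F(\ub)-B(\ub+u)(\ub'+u_x)+B(\ub)\ub'-\cM u-\dot\delta u.
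\]
Pairing \eqref{pert} with $\chi$ and using Taylor's formula, we find for small $N$ that
\begin{equation}\label{Qbds}
|\dot\delta|\le C\|u\|_{W^{1,\infty}({\rm supp}\,\chi)},\qquad |Q|\le C|u|(|u|+|u_x|+|\dot\delta|),\qquad\|Q\|_{W^{1,\infty}}\le CN^2 .
\end{equation}
The following is a uniformly local form of the damping estimate of \cite{MZ4}.

\begin{lem}\label{damp}
As long as $N$ remains sufficiently small,
\[
N(t)^2\le Ce^{-\theta t}N(0)^2+C\int_0^te^{-\theta(t-s)}\|u(s)\|_\infty^2\,ds .
\]
\end{lem}

\begin{proof}
We may assume that $\tilde A^0$ is block diagonal. Indeed, (A3) forces $S_{12}=0$, and it suffices to pass to $w'=(u^I,w^{II})$ and multiply \eqref{symm} by $(\pa w/\pa w')^t$. In case (B1), take $w=u$ and a Lyapunov matrix $\tilde A^0$ for $B$.

Let $W=w(\ub+u)-w(\ub)$, $z_k=\pa_x^kW$ and $z=z_3$. Put $e=e^{-\eta|x|}+N$ and $l=|z_0|+|z_1|+|z_2|+|\dot\delta|$. Since $w_x,w_{xx},w_t=O(e)$, solving \eqref{symm} for $w_t$ and differentiating gives, for $k\le3$,
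\[
\tilde A^0\pa_tz_k+(\tilde A-\dot\delta\tilde A^0)\pa_xz_k-(\tilde B\pa_xz_k)_x=O(e|z|+l)+\pa_x\big(0,O(e|z|)\big)^t.
\]
The last term occurs only for $k=3$.

By (H1), $\tilde A_{11}$ is definite. We take norms and inner products in $L^2$ with the weight $\alpha(x)e^{-\nu\langle x-x_0\rangle}$, where $\alpha'=-C_0\,{\rm sgn}(\tilde A_{11})e^{-\eta|x|}\alpha$ and $\alpha(0)=1$. Since $\tilde A_{12}-\tilde A_{21}^t=O(e)$, integration by parts gives, for $C_0$ large,
\[
\tfrac d{dt}(\tilde A^0z,z)\le-\theta\|z^{II}_x\|^2-(e^{-\eta|x|}z,z)+C(\nu+N)\|z\|^2+C\|z\|\big(\|z^{II}\|+\|l\|\big).
\]
By \cite{SK}, there are skew matrices $\mathcal K_\pm$ with $\Re(\mathcal K_\pm(\tilde A^0)^{-1}\tilde A+\tilde B)>0$ at $w_\pm$; in case (B1) take $\mathcal K_\pm=0$. Let $\mathcal K(x)$ be smooth, skew and equal to $\mathcal K_\pm$ for $\pm x\ge1$. The equation for $z_2$ gives
\[
\tfrac d{dt}(\mathcal Kz_2,z)\le-\theta\|z\|^2+C(e^{-\eta|x|}z,z)+C\big(\|z_x^{II}\|^2+\|z^{II}\|^2+\|l\|^2\big).
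\]

Set $\mathcal F=(\tilde A^0z,z)+\epsilon(\mathcal Kz_2,z)+\|W\|^2$, taking first $\epsilon$ and then $\nu$ and $N$ small. Interpolate $z^{II}$ between $z_x^{II}$ and $W$, and $z_1,z_2$ between $z$ and $W$. It follows that $\mathcal F$ is equivalent to $\sum_k\|z_k\|^2$, and that
\[
\mathcal F'\le-\theta\mathcal F+C(\|W\|^2+\dot\delta^2).
\]
Integrate and take the supremum over $x_0$. Since $\dot\delta^2\le C\|u\|_\infty N$, the inequalities of Young and Gronwall finish the proof.
\end{proof}

\begin{rem}\label{variants}
The same computation applies near the constant states $u_\pm$, with $\delta\equiv0$. For the difference $z$ of two solutions close to $u_\pm$ in $\ul$, it applies with one derivative fewer and no weight. It then gives the inequality of Lemma \ref{damp} with $\|z\|_{H^2}$ and $\|z\|_{L^2}$ in place of $N$ and $\|u\|_\infty$.

At order zero, the difference $z$ of any two solutions that are $W^{2,\infty}$-close to translates of $\ub$ or to $u_\pm$ satisfies the basic energy estimate
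\begin{equation}\label{speed}
\int e^{-\langle x-x_0\rangle}|z(x,t)|^2dx\le Ce^{Ct}\int e^{-\langle x-x_0\rangle}|z(x,0)|^2dx .
\end{equation}

Local existence in $\ul$ follows from the $H^3$ theory \cite{Kaw,MZ4} by truncating the data. Lemma \ref{damp} bounds the approximations on a fixed time interval, and \eqref{speed} gives convergence and uniqueness. The solution continues as long as $\|u\|_\infty$ stays small, and $\|u(t)\|_\infty$ is continuous in $t$.
\end{rem}

Since $\mathcal S(t)\ub'=0$ and $\int\chi\cdot u=0$, Duhamel's formula, applied to spatial truncations of $u$, gives in the limit
\begin{equation}\label{duhamel}
u(t)=\mathcal S(s)u(t-s)-\int_0^s\mathcal S(s')Q_x(t-s')\,ds',\qquad 0\le s\le t .
\end{equation}

\section{The reduced equations}\label{reduced}

In Sections \ref{reduced}--\ref{osc} we assume that
\begin{equation}\label{boot}
\|u(t)\|_\infty\le\zeta\omega(t)\quad\text{for }0\le t\le T_*<\infty,\qquad\zeta:=C_*E_0 .
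\end{equation}
Put $\gamma=1/100$ and $\eps=\kappa\zeta$. The parameters are chosen in this order: $\kappa$ small, a time $T_0$ large, $C_*$ large, and $E_0$ small. The constants $C,c$ depend on none of them.

By Lemma \ref{damp}, $N+|\dot\delta|\le C\zeta\omega$. By the same lemma and Gronwall's inequality,
\begin{equation}\label{early}
N(t)\le C(T_0)E_0\quad\text{for }t\le16T_0 ,
\end{equation}
so we may assume $T_*\ge16T_0$. We write $\bO(t^a)$ for a quantity bounded by $C\zeta t^a(\log t)^C$. For any fixed $a'>a$, it is at most $\eps t^{a'}$ when $t\ge T_0$.

\begin{lem}\label{slow}
Let $t\ge T_0$ and $h=t^{1/3}$.

(i) If $t-h\le t'\le t$, then $u(t)-u(t')=\bO(t^{-7/12})$ and $u_x(t)-u_x(t')=\bO(t^{-13/24})$.

(ii) If $|x|,|y|\ge h$ and $|x-y|\le h$, then $u(x,t)-u(y,t)=\bO(t^{-7/12})$ and $u_x(x,t)=\bO(t^{-13/24})$.
\end{lem}

\begin{proof}
Use \eqref{duhamel} with $s=t^{5/6}$. By \eqref{S1}, the integral term is $s^{1/2}\bO(t^{-1})=\bO(t^{-7/12})$. By \eqref{pert}, $u(t-s)-u(t'-s)$ is the derivative of a function of size $h\bO(t^{-1/2})$. Since $hs^{-1/2}=t^{-1/12}$, the first claim of (i) follows from \eqref{S1}, and that of (ii) from \eqref{S2}. The claims on $u_x$ follow by interpolation with $u_{xx}=\bO(t^{-1/2})$.
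\end{proof}

Define fluxes and potentials by
\[
q^\pm=\cM u+Q-\dot\delta(\ub-u_\pm),\qquad U^\pm(x,t)=\int_0^xu(y,t)\,dy-\int_0^tq^\pm(0,s)\,ds .
\]
Then $U^\pm_x=u$, $U^\pm_t=-q^\pm$, and $U^+-U^-=(\delta(0)-\delta(t))(u_+-u_-)$. In the next statement, $\kappa_1$ is a small constant, fixed once and for all in terms of $n$ and the speeds $a_j$.

\begin{prop}\label{model}
There are $2n$ functions $V_j$ on $\{x\ge0,\ T_0\le t\le T_*\}$, smooth in $x$ and $C^1$ in $t$, with the following properties. Write $v_j=\pa_xV_j$ and $v=(v_j)$, and let $\vin$ consist of the incoming components of $v$. For $j$ in the family $\pm$, put $d_j=\mp\dot\delta$.
\begin{itemize}
\item[\rm(R1)] With constants $c_j^{kl}$, and $k,l$ ranging over the family of $j$,
\[
\cL_jV_j:=\big(\pa_t+(a_j+d_j)\pa_x-\beta_j\pa_x^2\big)V_j=\sum c_j^{kl}v_kv_l+f_j .
\]
\item[\rm(R2)] $|v_j|+|d_j|\le\eps t^{-1/2+\gamma}$, \ $|\pa_xv_j|\le\eps t^{-3/4}$, \ and $|f_j|\le\eps t^{-1-\gamma}$.
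\item[\rm(R3)] For outgoing $j$, at $x=0$,
\begin{gather*}
|v_j|\le\kappa_1|\vin|+\eps t^{-1/2-\gamma},\qquad \Big|V_j-\sum_{k\ \rm incoming}R_{jk}V_k-g_j(t)\Big|\le\eps t^{-\gamma},\\
\sum_k|R_{jk}|\le\kappa_1,\qquad |g_j(T_0)|\le\eps,\qquad|\dot g_j|\le C|\vin|^2+\eps t^{-1-\gamma},
\end{gather*}
with constant $R_{jk}$. Relations of the same form hold with $(\delta,\dot\delta,C)$ in place of $(V_j,v_j,\kappa_1)$.
\item[\rm(R4)] At $t=T_0$, $\|V_j\|_{BMO(\R_+)}+|V_j(0)|+T_0\|v_j\|_\infty\le\eps$.
\item[\rm(R5)] $|V_j(x,t)-l_jU^\pm(\pm x,t)|\le\eps t^{-\gamma}$, \ and $|v_j(x,t)\mp l_ju(\pm(x+h),t)|\le\eps t^{-1/2-\gamma}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Interior equations.} We treat the family $+$; the other follows by reflection. Put
\[
Y(x,t)=\int\phi(z)U^+(x+hz,t)\,dz,\qquad y=Y_x .
\]
Then $\pa_x^ky=\bO(t^{-1/2-k/3})$. By Lemma \ref{slow}, $u(x+hz)=y(x)+\bO(t^{-7/12})$ for $1\le z\le2$. For $x\ge h$ the same lemma gives
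\[
q^+=(A_+-\dot\delta)u-B_+u_x+\tfrac12d^2F(u_+)(u,u)+\bO(t^{-25/24}).
\]
The dependence of $h$ on $t$ contributes $\bO(t^{-7/6})$ to $Y_t$. Therefore
\[
Y_t+(A_+-\dot\delta)y-B_+y_x=-\tfrac12d^2F(u_+)(y,y)+\bO(t^{-25/24}).
\]
Differentiating, with the derivative placed on $\phi$, gives $y_t+A_+y_x=\bO(t^{-7/6})$. Now set
\[
V_j=l_jY+\sum_{k\sim j}\frac{l_jB_+r_k}{a_k-a_j}\,l_ky .
\]
Since $(\pa_t+a_j\pa_x)l_ky=(a_j-a_k)l_ky_x+\bO(t^{-7/6})$, the sum cancels the off-diagonal viscosity. Also $v_j=l_jy+\bO(t^{-5/6})$ and $V_j=l_jU^++\bO(t^{-1/6})$. This proves (R1), (R2) and (R5). Property (R4) follows from \eqref{early}, which gives $|U^\pm(\cdot,T_0)-U_0|\le C(T_0)E_0$.

\emph{Boundary values of $v$.} Let ``av'' denote the time average over $[t-h,t]$. Put $c^\pm=(q^\pm)^{\rm av}(0)$ and $\sigma=\dot\delta^{\rm av}$, so that $c^+=c^-+\sigma(u_+-u_-)$. Since $q^\pm_x=-u_t$, Lemma \ref{slow}(i) gives $\pa_x(q^\pm)^{\rm av}=h^{-1}\bO(t^{-7/12})$. Evaluating $(q^\pm)^{\rm av}$ at $\pm h$, we obtain
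\[
l_jc^\pm=a_jv_j(0,t)+\bO(t^{-13/24})\quad\text{for all }j .
\]
Next, $\cM u^{\rm av}=(q^-)^{\rm av}+\sigma(\ub-u_-)-Q^{\rm av}$. By Lemma \ref{fredholm}(i), the last component of $\mathcal T(c^-,\sigma)$ is therefore $\bO(t^{-7/12})$. Since $\mathcal T$ is injective,
\[
|c^\pm|+|\sigma|\le C|\vin(0,t)|+\bO(t^{-13/24}).
\]
By \eqref{ode}, Lemma \ref{slow}(i) and \eqref{Qbds}, the same bound holds for $e^{-\eta_0|x|}(|u|+|u_x|)$ and for $|\dot\delta|$. Consequently
\begin{equation}\label{psiQ}
\Big|\int\psi Q\Big|\le C|\vin(0,t)|^2+\bO(t^{-13/12}).
\end{equation}

\emph{Boundary values of $V$.} Integrating $\int\psi\cM u=0$ in time gives
\[
\int\psi\,\big(U^-+(\delta(0)-\delta(t))(\ub-u_-)\big)=g(t):=\int\psi\,U^-(\cdot,0)-\int_0^t\!\!\int\psi Q .
\]
Hence $\mathcal T\big(U^-(0,t),\delta(0)-\delta(t)\big)=\big((V_k(0,t))_{k\ \rm incoming},\,g(t)\big)+\bO(t^{-1/6})$. Apply a left inverse of $\mathcal T$, and use \eqref{psiQ} and \eqref{early}. This gives (R3) with $C|l_j|$ in place of $\kappa_1$. The constant does not depend on the normalization of the outgoing $l_j$, so it remains only to choose these vectors short enough.
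\end{proof}

\section{The Carleson estimate}\label{carleson}

This section and the next use only (R1)--(R4). Spatial integrals are over subsets of $\R_+$. For $S\ge0$, write $S^*(x,t)=\sup_{|y-x|\le t}S(y,t)$.

We first construct slowly varying functions from which to measure $V_j$. The following is a version of the extension theorem of \cite{V}.

\begin{lem}\label{varo}
There are smooth functions $\bar V_j^0$ with $|\bar V^0_j-V_j|\le C\eps$ at $t=T_0$, such that $S^0:=|\nabla_{x,t}\bar V^0_j|+|\pa_x^2\bar V_j^0|$ satisfies
\[
S^0\le C\eps/t,\qquad\int_{T_0}^T\!\!\int_I(S^0)^*\,dx\,dt\le C\eps T\quad\text{whenever }|I|=T\le T_* .
\]
\end{lem}

\begin{proof}
The even extension $f$ of $V_j(\cdot,T_0)$ has BMO norm at most $b=C\eps$. Select all dyadic intervals of one fixed length exceeding $4T_*$. Inside each selected interval $J$, select the maximal dyadic intervals $J'$ with $|f_{J'}-f_J|>2b$, and repeat. These $J'$ cover at most half of $J$. So the selected subintervals of any dyadic interval $I$ have total length at most $2|I|$.

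For dyadic $J$, define $\bar f$ on $J\times(|J|/2,|J|]$ to be the mean of $f$ over the smallest selected interval containing $J$. There $|\bar f-f_J|\le2b$, so the jumps of $\bar f$ between adjacent rectangles are at most $Cb$. Jumps occur only on the boundaries of the squares $J\times(0,|J|]$ with $J$ selected. In a box with sides comparable to $T$ resting on $t=0$, these boundaries have total length at most $CT$. For $|J|\le2T$ this is the packing bound, and the longer $J$ contribute a bounded number of vertical segments.

Set $\bar V_j^0(x,t)=\iint\phi(z)\phi(z')\bar f(x+zt,z't)\,dz\,dz'$. Then $S^0$ is at most $Ct^{-2}$ times the mass of $|\nabla\bar f|$ in $[x+t,x+2t]\times[t,2t]$. This gives the pointwise bound and, by Fubini's theorem, the integral bound. The claim at $t=T_0$ holds because $|f'|\le\eps/T_0$.
\end{proof}

For incoming $j$, put $\bar V_j=\bar V_j^0$. For outgoing $j$ we must also account for the emitted mass. Let
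\[
m_j(t)=g_j(t)+\sum_kR_{jk}\bar V_k^0(0,t)-\bar V_j^0(0,t)\quad(t\ge T_0),\qquad m_j(t)=0\quad(t<T_0).
\]
Smooth it by $\tilde m_j(t)=\int\phi(z)m_j(t/z)\,dz$, and put
\begin{equation}\label{corrector}
\bar V_j=\bar V_j^0+\Theta_j,\qquad\Theta_j(x,t)=\tilde m_j(\tau^2/t),\qquad\tau=(t-x/a_j)_+ .
\end{equation}
For all $j$, let
\[
Z_j=V_j-\bar V_j,\qquad S_j=|\cL_j\bar V_j|+\eps^{-1}|\pa_x\bar V_j|^2+|f_j| .
\]
Since $\Theta_j(\cdot,T_0)=0$, we have $|Z_j(\cdot,T_0)|\le C\eps$.

\begin{lem}\label{barV}
Suppose that $\int_{T_0}^ts|v(0,s)|^2ds\le\eps t$ for $t\le T$. Then, for $t\le T$ and $|I|=T$,
\[
|\pa_x\bar V_j|\le C\eps t^{-1/2},\qquad\int_{T_0}^T\!\!\int_IS_j^*\le C\eps T .
\]
For outgoing $j$ we also have $|Z_j-\sum_kR_{jk}Z_k|\le C\eps$ at $x=0$.
\end{lem}

\begin{proof}
By (R3), (R4) and Lemma \ref{varo}, $m_j$ oscillates by at most $C\eps$ on each interval $[t/2,t]$. Hence
\[
|m_j-\tilde m_j|+t|\tilde m_j'|+t^2|\tilde m_j''|\le C\eps .
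\]
Since $\Theta_j(0,t)=\tilde m_j(t)$, the boundary relation follows from (R3).

On the support of $\Theta_j$ we have $x\le a_jt$ and $\tau\ge\sqrt t$, and there
\begin{equation}\label{Theta}
|(\pa_t+a_j\pa_x)\Theta_j|\le C\eps/t,\qquad|\pa_x\Theta_j|\le C\eps/\tau,\qquad|\pa_x^2\Theta_j|\le C\eps/\tau^2 .
\end{equation}
So $\Theta_j$ contributes to $S_j^*$ at most $C\eps(t^{-1}+t^{-1/2}|\dot\delta|)$, supported in $x\le Ct$. By (R3), $\int_{T_0}^Tt\dot\delta^2\le C\eps T$, so this contribution has integral at most $C\eps T$. The remaining terms are bounded by Lemma \ref{varo} and (R2).
\end{proof}

We next record the energy balance for $v_j$. Let $\cI=\sum_{k\sim l}v_k^2v_l^2$. Differentiating (R1) and multiplying by $2v_j$ gives
\begin{equation}\label{level1}
\begin{gathered}
\pa_tv_j^2+\pa_x(a_jv_j^2+J_j)=D_j,\qquad|J_j|\le C\eps^2t^{-6/5},\\
D_j=-2\beta_j(\pa_xv_j)^2+O\big(|v_x|(\cI^{1/2}+\eps t^{-1-\gamma})\big).
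\end{gathered}
\end{equation}
Indeed, $v_j\pa_x(v_j^2)$ is a derivative. For $k\sim j$, $v_j\pa_x(v_k^2)=2v_jv_k\pa_xv_k$ has the stated form. In $v_j\pa_x(v_kv_l)$ with $k\ne l$, and in $v_j\pa_xf_j$, we move the derivative onto $v_j$. The resulting fluxes, together with $d_jv_j^2-\beta_j\pa_xv_j^2$, form $J_j$, which is bounded by (R2).

Fix $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. Define the interaction potential
\begin{equation}\label{P}
P_j(x,t)=\sum_{k\sim j}\frac1{|a_j-a_k|}\int_{(y-x)(a_j-a_k)>0}\vartheta\Big(\frac{y-x}t\Big)v_k^2(y,t)\,dy .
\end{equation}
By (R2), $|\pa_xP_j|\le C\eps^2t^{-1+2\gamma}$ and $|\pa_x^2P_j|\le C\eps^2t^{-6/5}$. Using \eqref{level1} and integrating by parts in $y$, we find
\begin{equation}\label{Peq}
(\pa_t+a_j\pa_x)P_j=-\sum_{k\sim j}v_k^2+O(\mu),
\end{equation}
where
\[
\mu(x,t)=\int_{|y-x|\le t}\big(t^{-1}|v|^2+|v_x|^2+\cI\big)dy+1_{x\le t}|v(0,t)|^2+\eps^2t^{-1-\gamma}.
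\]
By the bounds on $\pa_xP_j$ and $\pa_x^2P_j$, \eqref{Peq} also holds with $\cL_j$ on the left.

Finally, for a large constant $\Gamma$, put
\[
K=\frac1{\Gamma\eps},\qquad\Phi(Z)=\frac{\cosh KZ-1}{K^2},\qquad\rho_j=\Phi(Z_j)+\beta tv_j^2,\qquad\rho=\sum_j\rho_j,
\]
where $\beta=\frac18\min\beta_j$. Given $x_0\ge0$ and $T$, let $\varphi(x)=e^{-\langle(x-x_0)/T\rangle}$ and
\[
\Delta(t)=\Delta_{x_0,T}(t)=\int\varphi\,\big(|v|^2+t|v_x|^2+t\cI\big)dx+\varphi(0)\,t|v(0,t)|^2 .
\]

\begin{prop}\label{key}
There is a choice of $\Gamma$, depending only on the system and the profile, such that for all $x_0\ge0$ and $T_0\le T\le T_*$,
\begin{equation}\label{keyest}
\int\varphi\,\rho(x,T)\,dx+\int_{T_0}^T\Delta(t)\,dt\le C\Gamma\eps^2T .
\end{equation}
\end{prop}

\begin{proof}
Constants in this proof are independent of $\Gamma$, and $\Gamma^2\eps$ is as small as we please. It suffices to prove \eqref{keyest} under the assumption
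\begin{equation}\label{boot2}
\sup_{|I|=t}\int_I\rho(x,t)\,dx+\int_{T_0}^ts|v(0,s)|^2ds\le\Gamma^2\eps^2t\qquad(T_0\le t\le T).
\end{equation}
Indeed, the left side is continuous in $t$ and is at most $C\eps^2T_0$ initially, and for large $\Gamma$ the estimate \eqref{keyest} improves \eqref{boot2} by a factor of two. Under \eqref{boot2}, Lemma \ref{barV} applies, and $0\le P_j\le C\Gamma^2\eps^2$.

\emph{The balance for $\rho_j$.} We have
\[
\Phi''\ge\max(1,K|\Phi'|),\qquad|\Phi'|\le K^{-1}+2K\Phi,
\]
and $\cL_j\Phi(Z_j)=\Phi'\cL_jZ_j-\beta_j\Phi''(\pa_xZ_j)^2$. By (R1),
\[
|\cL_jZ_j|\le C\Big((\pa_xZ_j)^2+\sum_{k\sim j}v_k^2+S_j\Big).
\]
Since $K$ is large, the first term is absorbed by the dissipation, however large $Z_j$ is. Using $(\pa_xZ_j)^2\ge\frac12v_j^2-\eps S_j$ and \eqref{level1}, we obtain
\begin{equation}\label{rho}
\begin{aligned}
\pa_t\rho_j+\pa_x(a_j\rho_j+H_j)\le{}&-\beta v_j^2+\beta tD_j+CK^{-1}|v|^2\\
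&+CK\rho_j\sum_{k\sim j}v_k^2+C\big(|\Phi'(Z_j)|+\eps\big)S_j .
\end{aligned}
\end{equation}
Here $H_j=d_j\Phi-\beta_j\Phi'\pa_xZ_j+\beta tJ_j$, which satisfies $|H_j|\le Ct^{-1/5}(\rho_j+\Gamma\eps^2)$.

\emph{The functional.} Let $\Lambda=C_1K$, with $C_1$ chosen below, and set
\[
\cE(t)=\sum_j\int\varphi\,(1+\Lambda P_j)\rho_j\,dx .
\]
Note that $0\le\Lambda P_j\le CC_1\Gamma\eps\le1$. Write $\mathcal B=\sum_j\sum_{k\sim j}\rho_jv_k^2$, so that $\mathcal B\ge\beta t\cI$. The derivative $\cE'$ is bounded by four groups of terms.

(a) By \eqref{level1} and Young's inequality, the right side of \eqref{rho} contributes at most
\[
-c\int\varphi\,(|v|^2+t|v_x|^2)+CK\int\varphi\mathcal B+C\Gamma\eps\sum_j\int\varphi S_j^*+C\eps^2Tt^{-1-\gamma}.
\]
For the third term, we divided $\R_+$ into intervals of length $t$. On each of them, $|\Phi'(Z_j)|$ has mean at most $3\Gamma\eps$ by \eqref{boot2}.

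(b) By \eqref{Peq}, the terms containing $(\pa_t+a_j\pa_x)P_j$ contribute at most $-\Lambda\int\varphi\mathcal B+C\Lambda\int\varphi\rho\mu$. Choose $C_1$ so that half of the first term absorbs the $\mathcal B$ term in (a). The other half controls $\int\varphi t\cI$. By Fubini's theorem and \eqref{boot2},
\[
\Lambda\int\varphi\rho\mu\le CC_1\Gamma\eps\,\big(\Delta+\eps^2Tt^{-1-\gamma}\big),
\]
and the prefactor is small.

(c) The boundary term is $\varphi(0)\sum_j(1+\Lambda P_j)(a_j\rho_j+H_j)|_{x=0}$. For outgoing $j$, (R3), Lemma \ref{barV} and the convexity of $\Phi$ give
\[
\rho_j\le\kappa_1\sum_{k\ \rm incoming}\rho_k+C\eps^2\quad\text{at }x=0 .
\]
Since $\kappa_1$ is small and $T_0$ is large, the boundary term is at most $\varphi(0)\big(-c\rho(0,t)+C\Gamma\eps^2\big)$.

(d) The terms containing $\varphi'$ or $\Lambda H_j\pa_xP_j$ are at most $C(T^{-1}+t^{-1-\gamma})(\cE+\Gamma\eps^2T)$.

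Adding the four groups,
\[
\cE'+c\Delta\le C(T^{-1}+t^{-1-\gamma})(\cE+\Gamma\eps^2T)+C\Gamma\eps\sum_j\int\varphi S_j^* .
\]
Since $\cE(T_0)\le C\eps^2T$, Gronwall's inequality and Lemma \ref{barV} give \eqref{keyest}.
\end{proof}

From now on $\Gamma$ is absorbed into $C$.

\begin{cor}\label{consequences}
For $T_0\le t\le T_*$, $|I|=t$ and $|x-y|\le2\sqrt t$,
\begin{gather}
\int_I\big(|v|^2+t^{-1}Z_j^2\big)dx\le C\eps^2,\label{L2}\\
|Z_j(x,t)|+|V_j(x,t)-V_j(y,t)|+|V_j(0,t)|+|\delta(t)|\le C\eps\log t .\label{log}
\end{gather}
\end{cor}

\begin{proof}
The first bound is contained in \eqref{boot2}. Since $|\pa_xZ_j|\le1/K$ and $\int_x^{x+1}\cosh KZ_j\le1+t$, we have $|Z_j|\le C\eps\log t$. The bound on $V_j(x)-V_j(y)$ follows from Lemma \ref{barV}. For incoming $k$, $|\bar V_k(0,t)|\le C\eps\log t$ by Lemma \ref{varo}. The remaining bounds follow from (R3), since each function $g$ there varies by at most $C\eps$ on a dyadic time interval.
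\end{proof}

\section{The oscillation estimate}\label{osc}

\begin{prop}\label{oscprop}
If $8T_0\le T\le T_*$ and $|x-y|\le\sqrt T/\log T$, then $|V_j(x,T)-V_j(y,T)|\le C\eps$.
\end{prop}

\begin{proof}
We treat incoming $j$ for all $T\ge2T_0$, and then outgoing $j$ for $T\ge8T_0$. We work on $T/2\le t\le T$. Write (R1) as
\begin{equation}\label{split}
\cL_jV_j=c_j^{jj}v_j^2+bv_j+\mathsf r,\qquad b=\sum_{k\sim j}b_kv_k,\qquad|\mathsf r|\le C\sum_{k\sim j}v_k^2+\eps t^{-1-\gamma},
\end{equation}
with constants $b_k$. We introduce four auxiliary functions.

\emph{A majorant for the source.} We have $\mu(x,t)\le Ct^{-1}\Delta_{x,T}(t)+\eps^2t^{-1-\gamma}$. By \eqref{keyest}, the function $\int_{T/2}^ts^{-1}\Delta_{x,T}(s)\,ds$ is $O(\eps^2)$, and its first two $x$-derivatives are $O(\eps^2/T)$. Take a positive linear combination of this function, $\sup P_j-P_j$, and $\eps t/T$. By \eqref{Peq}, we obtain $\Pi$ with
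\[
0\le\Pi\le C\eps,\qquad|\Pi_x|\le C\eps^2T^{-1+2\gamma},\qquad\cL_j\Pi\ge|\mathsf r|+\eps/T .
\]

\emph{A coordinate following the drift.} Let $X=x+\sum_{k\sim j}b_k(a_j-a_k)^{-1}V_k$. By (R1) and (R2),
\[
X_x=1+O(\eps T^{-1/2+\gamma}),\qquad\cL_jX=a_j+d_j+b+O(\eps T^{-3/4}).
\]

\emph{A modulus.} Let $m=C\eps\log T$ be the bound in \eqref{log}, and put
\[
\Omega(\xi,t)=C_2m\,{\rm erf}\Big(\xi\big/\sqrt{4\beta_j(t-T/2+1)}\Big).
\]
For $\xi\ge0$ this function is increasing and concave, and $\Omega_t=\beta_j\Omega_{\xi\xi}$.

\emph{A barrier.} Let $\Xi(y,t)=\nu e^{y+Ct}$ with $\nu>0$, and add $me^{-\theta y}$ if $j$ is incoming. For $C$ large and $\theta$ small, $\cL_j\Xi\ge c|\Xi_y|$.

On $0\le y\le x\le y+\sqrt T$, for either sign, consider
\[
\Psi=\pm\big(V_j(x)-V_j(y)\big)-\Omega\big(X(x)-X(y),t\big)-\Pi(x)-\Pi(y)-\Xi(y)-C_2\eps .
\]
We claim that $\Psi\le0$ if $C_2$ is large.

The claim holds for $x=y$. It holds for $x=y+\sqrt T$, where $\Omega\ge m$. It holds at $t=T/2$, because there $\Omega\ge m$ if $x-y\ge1$, while $|V_j(x)-V_j(y)|\le\eps$ otherwise. For incoming $j$ it holds at $y=0$, where $\Xi\ge m$.

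For outgoing $j$ at $y=0$, we use the result for incoming modes. By (R1) and (R2), each $V_k$ changes by at most $C\eps$ along a line of speed $a_k$ during a time $O(\sqrt T)$. With $t'=t-x/a_j\ge T/4$, (R3) therefore gives
\[
|V_j(x,t)-V_j(0,t)|\le C\eps+\sum_{k\ \rm incoming}\big|V_k(|a_k|x/a_j,t')-V_k(0,t')\big|\le C\eps+\frac{Cmx}{\sqrt T}.
\]
This is at most $C_2\eps+\Omega$, as required.

Suppose now that $\Psi$ is positive somewhere. Since $\Xi\to\infty$ as $y\to\infty$, it has a positive maximum, away from the boundary pieces just considered. At that point,
\[
\mathcal N\Psi\ge0,\qquad\mathcal N:=\pa_t+(a_j+d_j)(\pa_x+\pa_y)-\beta_j(\pa_x^2+\pa_y^2).
\]
From $\Psi_x=0$ we get $\Omega_\xi\le C\eps T^{-1/2+\gamma}$. From $\Psi_x=\Psi_y=0$ we then get
\begin{equation}\label{slopes}
|\pm v_j(x)-\Omega_\xi|+|\pm v_j(y)-\Omega_\xi|\le C\eps^2T^{-1+2\gamma}+|\Xi_y| .
\end{equation}
Since $X_x(x)^2+X_x(y)^2\ge1$ and $\Omega_{\xi\xi}\le0$,
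\[
\mathcal N\big[\Omega(X(x)-X(y),t)\big]\ge\Omega_\xi\,\big(b(x)-b(y)-C\eps T^{-3/4}\big).
\]
Up to the errors in \eqref{slopes}, this cancels the terms $bv_j$ in \eqref{split}, while the terms $c_j^{jj}v_j^2$ at $x$ and $y$ cancel each other. Hence
\[
\mathcal N\Psi\le C\eps T^{-1/2+\gamma}\big(\eps T^{-3/4}+|\Xi_y|\big)-2\eps/T-c|\Xi_y|<0,
\]
a contradiction.

Let $\nu\to0$ and take $t=T$, where $\Omega\le Cm(x-y)/\sqrt T$. This proves the proposition, except for incoming $j$ with $y\le\theta^{-1}\log T$, where the barrier is not negligible. On that interval $V_j$ varies by at most $\eps$, by (R2), and the result follows there too.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{nonlin}]
We improve \eqref{boot} by a factor of two. For $t\le16T_0$ this follows from \eqref{early}, since $C_*$ is large.

For $16T_0\le t\le T_*$, put $\varrho=\sqrt{t/2}/\log t$ and $t_1=t-\varrho^2\ge t/2$. By Proposition \ref{oscprop} and (R5), the primitive $U=U^+(\cdot,t_1)$ of $u(t_1)$ oscillates by at most $C\eps$ on each interval of length $\varrho$ in $\R$. Thus $u(t_1)=u^\flat+\pa_xU^\sharp$, where
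\[
u^\flat(x)=\frac{U(x+\varrho)-U(x)}\varrho=O(\eps/\varrho),\qquad U^\sharp(x)=U(x)-\frac1\varrho\int_x^{x+\varrho}U=O(\eps).
\]
Apply \eqref{duhamel} with $s=\varrho^2$, together with \eqref{S1}. This gives
\[
\|u(t)\|_\infty\le C\eps/\varrho+C\zeta e^{-\eta\varrho^2}+C\varrho\,\zeta^2\omega(t)^2\le C(\kappa+\zeta)\,\zeta\omega(t).
\]
For $\kappa$ and $\zeta$ small, this is at most $\frac12\zeta\omega(t)$. By continuity and Remark \ref{variants}, the solution is global and \eqref{boot} holds for every $T_*$.

The first bound in \eqref{bounds} now follows from Lemma \ref{damp} and \eqref{Qbds}, and the second from \eqref{log}. The third follows from \eqref{L2} and (R5), since the region $|x|\le h$ contributes at most $Ch\zeta^2\omega^2\le CE_0^2$ to $\int|u|^2$. For $t\le T_0$ use \eqref{early}.
\end{proof}

\section{Convergence of the phase}\label{conv}

We now assume the hypotheses of Theorem \ref{phase}. We begin with the region that has not yet felt the shock.

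\begin{lem}\label{far}
There are $C'$, depending only on the system and the profile, and vectors $c^\pm$ such that, as $t\to\infty$,
\[
\int_{C't\le|x|\le3C't}|u|^2dx=O(t^{-1/2}),\qquad\sup_{\pm x\ge C't}|U^\pm-c^\pm|\to0 .
\]
\end{lem}

\begin{proof}
We consider $x>0$. Constants other than $C'$ may depend on $p_+$. Let $L_+=-A_+\pa_x+B_+\pa_x^2$. The symbol of $e^{tL_+}$ is bounded by $Ce^{-c\xi^2t/(1+\xi^2)}$ \cite{SK}. Also, $e^{tL_+}$ is uniformly bounded on $L^\infty$, as one sees by translating the data in \eqref{S1} to $+\infty$.

By \eqref{speed}, the translates of $\tilde u$ by large multiples of the period converge to a periodic solution $u_++p$ with $p(\cdot,0)=p_+$. It satisfies $\|p(t)\|_{\ul}\le CE_0\omega(t)$, so its conserved mean is zero. On periodic functions of mean zero, $e^{tL_+}$ decays exponentially in $L^2$. Duhamel's formula and Remark \ref{variants} therefore give $\|p(t)\|_{\ul}\le Ce^{-ct}$.

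Let $z_0$ be $\ub+u_0-u_+-p_+$ multiplied by a cutoff vanishing for $x\le R$ and equal to $1$ for $x\ge R+1$. Then $\epsilon_R:=\|z_0\|_{L^1\cap H^3}\to0$ as $R\to\infty$. Let $u_++p+z$ be the solution with $z(\cdot,0)=z_0$. We have $z_t-L_+z=\pa_x(Q_1+Q_2)$, where
\[
\|Q_1\|_{L^1\cap H^1}\le C\|z\|_{H^2}^2,\qquad\|Q_2\|_{H^1}\le Ce^{-ct}\|z\|_{H^2}.
\]
The symbol bound gives
\[
\|z(t)\|_{L^2}\le\frac{C\epsilon_R}{(1+t)^{1/4}}+C\int_0^t\Big(\frac{\|z\|_{H^2}^2}{(1+t-s)^{3/4}}+\frac{e^{-cs}\|z\|_{H^2}}{(1+t-s)^{1/2}}\Big)ds .
\]
Combine this with the $H^2$ estimate of Remark \ref{variants}. The linear term is handled by Gronwall's inequality on a fixed initial interval, and afterwards it gains a factor $t^{-1/4}$. So for large $R$ the solution is global and $\|z(t)\|_{H^2}\le C\epsilon_R(1+t)^{-1/4}$.

With $\mathcal Z_0=-\int_x^\infty z_0$, the function $\mathcal Z=e^{tL_+}\mathcal Z_0+\int_0^te^{(t-s)L_+}(Q_1+Q_2)\,ds$ is a primitive of $z$, and
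\[
\|\mathcal Z(t)\|_\infty\le C\epsilon_R+C\int_0^t\big((1+t-s)^{-1/2}\|z\|^2_{H^2}+e^{-cs}\|z\|_{H^2}\big)ds\le C\epsilon_R .
\]

Call $\hat U$ a potential of a solution $\hat u$ if $\hat U_x=\hat u-u_+$ and $\hat U_t=F(u_+)-F(\hat u)+B(\hat u)\hat u_x$. Then
\[
U^+(x,t)=\tilde U(x+\delta(t),t)+\int_x^\infty(\ub-u_+)
\]
for a potential $\tilde U$ of $\tilde u$. There is a potential $\mathcal P$ of $u_++p$, independent of $R$, such that $\tilde U=\mathcal P+\mathcal Z$ for $t=0$ and $x\ge R+1$. It converges uniformly to a constant $c^+$.

By \eqref{speed} and interpolation, $\tilde u-(u_++p+z)$ and its $x$-derivative are $O(e^{-c(x-R-C't/2)})$, for a suitable $C'$. Integrating the fluxes in time, the same bound holds for $\tilde U-\mathcal P-\mathcal Z$ when $x\ge R+1$. Since $\delta=O(\log t)$, the first claim follows by fixing $R$. The second follows by letting $t\to\infty$ and then $R\to\infty$.
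\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}]
Below, $t$ is large and $C_u$ denotes constants depending on $u_0$.

\emph{Finite total dissipation.} Let $\vartheta_1(x/t)$ be a cutoff equal to $1$ for $x\le C't$ and to $0$ for $x\ge2C't$. Put
\[
\hat\rho_j=\vartheta_1v_j^2,\qquad\hat\Delta=|v(0,t)|^2+\int\vartheta_1(|v_x|^2+\cI)\,dx .
\]
By Lemma \ref{far} and (R5), the integral of $t^{-1}|v|^2+|v|^4$ over $[C't,2C't]$ is at most $C_ut^{-1-\gamma}$. So $\hat\rho_j$ satisfies \eqref{level1}, with $\vartheta_1J_j$ and $\vartheta_1D_j$, up to an error of $L^1$ norm $C_ut^{-1-\gamma}$.

Define $\hat P_j$ by \eqref{P} with integrand $\hat\rho_k$. Then $\hat P_j\le C\eps^2$ by \eqref{L2}, and
\begin{equation}\label{Phat}
(\pa_t+a_j\pa_x)\hat P_j=-\sum_{k\sim j}\hat\rho_k+O(\hat\Delta+C_ut^{-1-\gamma}).
\end{equation}
Let $\hat\cE=\sum_j\int(1+\hat\Lambda\hat P_j)\hat\rho_j$, with $\hat\Lambda$ a large constant. As in Proposition \ref{key}, the first term of \eqref{Phat} absorbs $\cI$, the boundary terms are dissipative by (R3), and the error $C\hat\Lambda\eps^2\hat\Delta$ is absorbed. Thus
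\[
\hat\cE'+c\hat\Delta\le C_ut^{-1-\gamma}.
\]
It follows that $\int^\infty\hat\Delta\,dt<\infty$ and that $\hat\cE$ has a limit.

\emph{The limit is zero.} Write $v_j^2=v_j(\pa_xZ_j+\pa_x\bar V_j)$ and integrate the first term by parts. By Lemma \ref{varo} and \eqref{Theta}, $\|\pa_x\bar V_j\|_{L^2(0,2C't)}\le Ct^{-1/4}$. By Corollary \ref{consequences}, $\|Z_j\|_{L^2(0,2C't)}\le C\sqrt t$ and $(v_jZ_j)(0,t)\to0$. These bounds are uniform in $T_*$. Hence $\hat\cE\le C(t\hat\Delta)^{1/2}+o(1)$. Since $\hat\Delta$ is integrable, $\liminf t\hat\Delta=0$. So $\hat\cE\to0$, and therefore $\sup_x\hat P_j\to0$.

\emph{Incoming modes.} Let $j$ be incoming, and put $c_j=l_jc^\pm$. By \eqref{split}, $\cL'V_j=\mathsf r$, where $\cL'=\cL_j-(c_j^{jj}v_j+b)\pa_x$. On $\{t\ge T,\ 0\le x\le C't\}$, \eqref{Phat} shows that
\[
\hat\Pi=C\Big(\sup_{x\ge0,\,s\ge T}\hat P_j(x,s)-\hat P_j\Big)+C_u\int_T^t(\hat\Delta+s^{-1-\gamma})\,ds
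\]
satisfies $\cL'\hat\Pi\ge|\mathsf r|$. It tends to zero uniformly as $T\to\infty$, and by Lemma \ref{far} so does $V_j-c_j$ on $x=C't$. Since $a_j<0$, the functions $e^{-\theta(x+\theta t)}$ and $e^{-\theta x}\log t$ are supersolutions of $\cL'$ for small $\theta$. By \eqref{log} and the maximum principle,
\[
|V_j-c_j|\le o_{T\to\infty}(1)+C_Te^{-\theta(x+\theta t)}+C_ue^{-\theta x}\log t .
\]
Taking $x=\log t$ and using (R2), we conclude that $V_j(0,t)\to c_j$.

In the relation (R3) for $\delta$, the function $g$ converges because $\int^\infty|v(0,t)|^2dt<\infty$. Hence $\delta(t)$ converges.
\end{proof}

\section{Sharpness}\label{sharp}

\begin{proof}[Proof of Theorem \ref{unstable}]
Let $(s_1,s_2,s_3)=(-1,1,0)$ and $(m_1,m_2,m_3)=(1,1,-2)$. Append the equations
\[
\pa_tz_i+\pa_x\big((s+s_i)z_i+m_i^{-1}z_jz_k\big)=\pa_x^2z_i,\qquad\{i,j,k\}=\{1,2,3\},
\]
with $s$ so large that (H2) persists. The profile $(\ub,0)$ has the same type as $\ub$, and its Evans function differs from $D$ by a nonvanishing factor.

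\emph{Periodic solutions.} Pass to the frame of speed $s$ and rescale $x$ and $t$ by $\lambda$, so that the viscosity becomes $\nu=1/\lambda$. Take data $z_i=-2M\nu\sin(m_ix)$, and write $z_i=\sum_{\xi\in\mathbb Z}b_i(\xi,t)e^{{\rm i}\xi(x-s_it)}$. Then
\[
(\pa_t+\nu\xi^2)b_i(\xi)=-\frac{{\rm i}\xi}{m_i}\sum_{p+q=\xi}e^{{\rm i}\Omega t}b_j(p)b_k(q),\qquad\Omega=s_i\xi-s_jp-s_kq\in\mathbb Z .
\]
Call $\pm m_i$ the \emph{fundamental} frequencies of $z_i$. We have $\Omega=0$ exactly when $(\xi,-p,-q)$ is a multiple of $(m_i,m_j,m_k)$. So if one frequency of a resonant triple is fundamental, all three are. Define
\[
w_i(\xi)=b_i(\xi)+\frac\xi{m_i}{\sum}'\frac{e^{{\rm i}\Omega t}}\Omega b_j(p)b_k(q),
\]
the sum being over pairs with $\Omega\ne0$ in which $p$ or $q$ is fundamental. For these pairs, $|\xi/\Omega|\le C$.

For $0\le\sigma\le2$, let $\|b\|=\sum_{i,\xi}e^{\sigma|\xi|}|b_i(\xi)|$ and $\|b\|'=\|\xi b\|$. Let $b^\perp$ be the nonfundamental part of $b$. Then $\|w-b\|\le C\|b\|^2$ and $\|w-b\|'\le C\|b\|\|b\|'$. Moreover, $(\pa_t+\nu\xi^2)w$ equals the resonant term with fundamental factors plus a remainder $\mathcal R$, where
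\[
\|\mathcal R\|\le C\|b^\perp\|\|b^\perp\|'+C(\nu+\|b\|)\|b\|\|b\|' .
\]

Put
\[
\alpha_i=-{\rm i}w_i(m_i),\qquad a=\Big(\tfrac13\sum|\alpha_i|^2\Big)^{1/2},\qquad\mathsf h=\big(\Re\,\alpha_1\alpha_2\alpha_3\big)^{1/3}\le a,\qquad\sigma(t)=2-C_2\int_0^ta^2 .
\]
Initially, $\alpha_i=M\nu+O(M^2\nu^2)$ and $\|w^\perp\|\le Ca^2$. Choose, in this order, $M$, $C_1$ and $C_2$ large, $a_0$ small, and $\nu$ small. Consider the maximal interval on which
\[
M\nu/2\le a\le a_0,\qquad a\le2\mathsf h,\qquad\|w^\perp\|\le C_1a^2,\qquad\sigma\ge1 .
\]
There $\|b\|\le Ca$ by continuity. The solution persists, since the equations are locally well posed in the Banach algebra defined by $\|\cdot\|$.

On this interval, $\|\mathcal R\|\le CC_1a^2\|w^\perp\|'+Ca^3$. The decrease of $\sigma$ absorbs the first term, so $\frac d{dt}\|w^\perp\|\le Ca^3$. Using the bound on $\mathcal R$ with $\sigma=0$, for which $\|w^\perp\|'\le C_1a^2$, we also get
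\[
\dot\alpha_i=\bar\alpha_j\bar\alpha_k+O(\epsilon a^2),\qquad\epsilon=M^{-1}+a_0 .
\]
By the inequality of arithmetic and geometric means, $\dot{\mathsf h}\ge\mathsf h^2-C\epsilon a^2$. Also $\dot a=\mathsf h^3/a+O(\epsilon a^2)$. Hence $2\mathsf h-a$ increases, and $\dot a\ge a^2/10$. It follows that $\|w^\perp\|\le Ca^2<C_1a^2$ and $\sigma\ge2-10C_2a_0>1$. So the interval ends with $a=a_0$. In the original variables, this happens at a time $t_1\le20\lambda^2/M$, and then the mean of $|z|^2$ over a period is at least $a_0^2$.

\emph{Truncation.} Multiply the data $-2M\lambda^{-1}\sin(m_ix/\lambda)$ by a cutoff at scale $R=C_3\lambda^2$, equal to $1$ on $[-R,R]$. The resulting data satisfy the stated bound on integrals, and their $W^{k,p}$ norms are $O(\lambda^{2/p-1})$. Suppose that their solution stayed below $c_0=a_0/2$ up to time $t_1$. The estimate \eqref{speed}, which for these semilinear equations needs only $L^\infty$ bounds, would then bound its squared $L^2(-\pi\lambda,\pi\lambda)$ distance from $z$ by $Ce^{Ct_1+\pi\lambda-R}$. For $C_3$ large this tends to zero, a contradiction.
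\end{proof}

\begin{rem}[Optimality of the rates]\label{rates}
Consider
\begin{equation}\label{example}
\begin{gathered}
\pa_tu_1+\pa_x(u_1^2/2)=\pa_x^2u_1,\qquad\pa_tu_2+3\pa_xu_2=\pa_x^2u_2,\\
\pa_tu_3+\pa_x\big(-2u_1u_3+(1-u_1^2)u_2^2\big)=\pa_x^2u_3,
\end{gathered}
\end{equation}
with the undercompressive profile $(-\tanh(x/2),0,0)$. Omitting the last equation gives a Lax profile.

The linearization is diagonal, and the Burgers profile satisfies ($\mathcal D$). The third operator is $z\mapsto(\varpi^{-1}(\varpi z)')'$, with $\varpi=\cosh^{-4}(x/2)$. It has no nonzero bounded null function, and on primitives it is nonpositive and symmetric in $L^2(\varpi\,dx)$. So ($\mathcal D$) holds for both systems.

Take $u_0=\epsilon\langle x\rangle^{-1}(1,1,0)$. The heat kernel gives $\|u_2(t)\|_\infty\ge c\epsilon\omega(t)$. By the Hopf--Cole formula,
\[
u_1=-2\pa_x\log\big(e^{x/2}g(x+t,t)+e^{-x/2}g(x-t,t)\big),\qquad g=e^{t\pa_x^2}e^{-\frac\epsilon2{\rm arsinh}\,x}.
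\]
For $|x|\le\sqrt t$ we have $g(x\pm t,t)=(2t)^{\mp\epsilon/2}(1+o(1))$ and $g_x/g=o(1)$ at these points. Hence $\delta(t)=\epsilon\log2t+o(1)$. So neither logarithm in \eqref{bounds} can be removed.
\end{rem}

\begin{rem}[Emission of mass]\label{emit}
In \eqref{example} take $u_0=(0,\epsilon\pa_x\sin\langle x\rangle^{1/2},0)$, whose primitive is $O(\epsilon)$. Locally uniformly in $x$,
\[
u_2(x,t)=-\epsilon e^{-1/12}(12t)^{-1/2}\cos\sqrt{3t}+o(t^{-1/2}).
\]
The same computation on $|x|\le t$ shows that the local $L^2$ norm in \eqref{bounds} need not decay. The mass $U_3=\int_x^\infty u_3$ satisfies
\[
\frac d{dt}\int\varpi U_3\,dx=\int\varpi\,(1-\ub_1^2)\,u_2^2\,dx .
\]
Hence $\int\varpi U_3\ge c\epsilon^2\log t$ for large $t$. The shock thus sends unbounded mass to the right, and the opposite mass to the left.
\end{rem}

\begin{rem}[Necessity of the hypotheses]
Two uncoupled Burgers shocks of different strengths form an overcompressive profile satisfying the hypotheses of \cite{RZ}. If one is perturbed as in Remark \ref{rates}, the two drift infinitely far apart. The solution then leaves every small neighborhood of the translates of the profile.

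The eigenvalues in (H2) must be simple. Append to \eqref{main} the complex equation $z_t+(sz+z^2/2)_x=z_{xx}$, which has the double speed $s$, with data ${\rm i}\epsilon\langle x\rangle^{-1}$. In the frame of speed $s$, its Hopf--Cole function $e^{t\pa_x^2}e^{-\frac{{\rm i}\epsilon}2{\rm arsinh}\,x}$ is real at $x=0$. There it equals $c_\epsilon\cos(\frac\epsilon4\log t+c'_\epsilon)+o(1)$, with $c_\epsilon\ne0$. It therefore vanishes at some time, and $z$ blows up, as in \cite{PS}, for every small $\epsilon>0$.
\end{rem}

\end{document}
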